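\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\Mfld}{\mathscr{M}\mathrm{fld}_d}
\newcommand{\Cpt}{\mathscr{M}\mathrm{fld}^{\mathrm{cpt}}_d}
\newcommand{\Bord}{\mathscr{B}\mathrm{ord}_d}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Cosp}{\mathrm{Cosp}}
\newcommand{\Cocone}{\mathrm{Cocone}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\interior}{\mathrm{int}}
\newcommand{\bordEnd}{\mathrm{End}_{\mathrm{bord}}}
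\newcommand{\proEnd}{\mathrm{End}_{\mathrm{pro}}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Ends of manifolds as colimits of cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mezher has shown that the bordism-end and the pro-end of a manifold are functorial in embeddings, and that the second factors through the first. We give a shorter proof. The new ingredient is that the $\infty$-category of cospans of pro-spaces admits sequential colimits. In this category, the pro-end of a manifold is the colimit of the boundaries of any compact exhaustion, so its functoriality follows from a universal property.
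\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a smooth $d$-manifold without boundary. A \emph{compact exhaustion} of $W$ is a sequence of compact codimension $0$ submanifolds $K_i\subset\interior(K_{i+1})$ with union $W$. Sublevel sets of a proper Morse function provide one. An exhaustion describes $W$ at infinity in two ways. The classical description (see \cite{Siebenmann}) is the pro-space $\{W\setminus K_i\}$. The other, introduced by Mezher \cite{Mezher}, is the sequence of bordisms $K_{i+1}\setminus\interior(K_i)\colon\partial K_i\rightsquigarrow\partial K_{i+1}$. Mezher makes both descriptions functorial and compares them. We reprove this result in three steps:
\begin{enumerate}[label=Step (\roman*),leftmargin=*]
\item Show that cospans of pro-spaces admit sequential colimits;
\item Write the presheaf $\Emb(-,W)$ on compact manifolds as a sequential colimit of representables;
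\item Define the boundary of a compact manifold as a functor to the bordism category, and extend it by colimits.
\end{enumerate}

Write $\Mfld$ for the $\infty$-category of $d$-manifolds without boundary and embeddings, $\Bord$ for the bordism $\infty$-category, and $\Spc$ for the $\infty$-category of spaces. Write $\PSh^\N(\C)$ for the free completion of $\C$ under sequential colimits, $y$ for the Yoneda embedding, and $\Cosp(\C)$ for the $\infty$-category of cospans in $\C$. The statement is \cite[Theorem A]{Mezher}, and is proved in \S\ref{sec:pro}.

\begin{bigthm}[Mezher]\label{thmA}
For every $d\geq0$ there is a commutative triangle of $\infty$-categories
\[
\begin{tikzcd}[row sep=small]
&\PSh^\N(\Bord)\arrow{dd}{\tau}\\
\Mfld\arrow{ur}{\bordEnd}\arrow{dr}[swap]{\proEnd}&\\
&\Cosp(\Pro(\Spc))
\end{tikzcd}
\]
such that, for every $W\in\Mfld$ and every compact exhaustion $\{K_i\}$ of $W$,
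\[
\bordEnd(W)\simeq\{\partial K_i\}:=\colim_i y(\partial K_i)
\qquad\text{and}\qquad
\proEnd(W)\simeq\{W\setminus K_i\}.
\]
The colimit is taken along the bordisms $K_{i+1}\setminus\interior(K_i)$.
\end{bigthm}

\subsection{Colimits of cospans}
The hard part of Theorem \ref{thmA} is the functor $\tau$. In \cite{Mezher} it is obtained by presenting $\PSh^\N(\C)$ as a localization of $\Fun(\N,\C)$, constructing a functor on sequences of cospans, and checking that this functor inverts re-indexings. We replace all of this by the following result (in the text as Theorem \ref{thm:tail} and Corollary \ref{cor:pro}).

\begin{bigthm}\label{thmB}
Let $\C$ be an $\infty$-category with pushouts, sequential colimits and sequential limits, in which sequential limits commute with pushouts; an example is $\Pro(\Spc)$. Then $\Cosp(\C)$ admits sequential colimits. If $X_n\to X_{n,m}\leftarrow X_m$ are the composite cospans of a sequence $X$, then
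\[
\colim X\simeq\lim_n\,\colim_{m\geq n}X_{n,m},
\]
where the right-hand side is formed in $\C$.
\end{bigthm}

The functor $\tau$ is now simply the sequential colimit preserving extension of the functor sending a bordism to its underlying cospan. For an exhaustion we have $X_{n,m}=K_m\setminus\interior(K_n)$, and the formula returns $\{W\setminus K_n\}$.

\subsection{From compact to all manifolds}
Let $\Cpt$ be the $\infty$-category of compact $d$-manifolds, possibly with boundary, and embeddings. The construction of $\bordEnd$ in \cite{Mezher} goes through the following result, which is Theorem B there (in the text as Theorem \ref{thm:completion}).

\begin{bigthm}[Mezher]\label{thmC}
The interior functor extends to an equivalence $\interior_!\colon\PSh^\N(\Cpt)\to\Mfld$, whose inverse is the restricted Yoneda functor.
\end{bigthm}

Our proof of Theorem \ref{thmA} does not use it. We include a short proof because it shows that the functors of Theorem \ref{thmA} are determined by their values on compact manifolds (Remark \ref{rem:unique}). The pullback square and the fibre sequence of \cite[Theorems C and D]{Mezher} are not treated here.

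\subsection{Earlier work}
The expression $\lim_n\colim_m X_{n,m}$, and its description through a left Kan extension, come from the tail functor of \cite[\S5]{Mezher}, where the strategy is credited to Steinebrunner. Our contribution is that this object is a colimit. As a result we need neither the localization theorem \cite[Theorem E]{Mezher}, credited there to Blom and Ramzi, nor the interchange of limits and colimits and the theory of resolutions on which it rests.

The closest precursor of Theorem \ref{thmB} that we know is the theorem of Heindel and Soboci\'nski \cite{HS}: van Kampen colimits are those preserved by the passage to the bicategory of spans. Lemma \ref{lem:descent} is the familiar van Kampen property of sequential colimits, in dual form. Theorem \ref{thmB} allows both legs of the cospans to be arbitrary. Colimits of other shapes in span $\infty$-categories are studied by Harpaz \cite{Harpaz}.

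The idea of turning an embedding into a bordism by taking its complement underlies the equivalence $\Cpt\simeq(\Bord)_{\emptyset/}$ of Barkan, Steinebrunner and Zhang \cite{BSZ}, which \cite{Mezher} takes as input. The underlying cospan of a bordism is obtained in \cite{Mezher} from work of Krannich and Kupers \cite{KK}. We need only the existence of these two functors, and we construct them directly in \S\ref{sec:bord}.

\section{Categorical preliminaries}
We enlarge the universe when a category is not locally small. A \emph{tower} is a diagram indexed by $\N^\op$.

\subsection{Free sequential colimit completions}\label{sec:free}
By definition, $\PSh^\N(\C)$ is the smallest full subcategory of $\PSh(\C)$ that contains the representables and is closed under sequential colimits. If $\D$ admits sequential colimits, every functor $\C\to\D$ extends, uniquely up to contractible choice, to a sequential colimit preserving functor $\PSh^\N(\C)\to\D$ \cite[Proposition 5.3.6.2 and its proof]{HTT}. For a functor $f$ between small $\infty$-categories, $f_!$ denotes the colimit preserving functor on presheaves with $f_!y\simeq yf$.

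We also use that $\N$ is freely generated by the arrows $n\to n+1$. Thus a sequence in an $\infty$-category is determined by its consecutive arrows.

\subsection{Cospans}
For a linearly ordered set $J$, let $\I(J)$ be the poset of pairs $(i,j)$ with $i\leq j$, where $(i,j)\leq(i',j')$ if $i'\leq i$ and $j\leq j'$. Let $\C$ have pushouts. Call a diagram $X\colon\I(J)\to\C$ \emph{glued} if
\begin{equation}\label{eq:glued}
\begin{tikzcd}
X_{j,k}\arrow{r}\arrow{d}&X_{j,l}\arrow{d}\\
X_{i,k}\arrow{r}&X_{i,l}
\end{tikzcd}
\end{equation}
is a pushout whenever $i\leq j\leq k\leq l$. The spaces of glued diagrams on $\I([n])$ form a complete Segal space, which is the definition of $\Cosp(\C)$ \cite[\S2]{HHLN}. Taking the union over finite subsets of $J$, we see that the space of functors $J\to\Cosp(\C)$ is the space of glued diagrams on $\I(J)$, naturally in $J$. A functor preserving pushouts induces a functor on cospans.

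\subsection{Sequential colimits of cospans}
In this subsection $\C$ has pushouts, sequential colimits and sequential limits, and $\lim\colon\Fun(\N^\op,\C)\to\C$ preserves pushouts. Call a map of towers $T_\bullet\to Z_\bullet$ \emph{cocartesian} if $T_i\sqcup_{T_j}Z_j\to Z_i$ is an equivalence for all $i\leq j$.

\begin{lem}\label{lem:descent}
Let $T_\bullet$ be a tower with limit $T$. The functors $Z\mapsto T_\bullet\sqcup_TZ$ and $\lim$ are inverse equivalences between $\C_{T/}$ and the full subcategory of $\Fun(\N^\op,\C)_{T_\bullet/}$ on the cocartesian maps.
\end{lem}
\begin{proof}
The first functor is left adjoint to the second, and lands in cocartesian maps by the pasting law for pushouts. The unit is an equivalence because
\[
\lim_n\,(T_n\sqcup_TZ)\simeq T\sqcup_TZ\simeq Z.
\]
At a cocartesian map $T_\bullet\to Z_\bullet$, the counit in degree $n$ is the equivalence
\[
T_n\sqcup_T\lim_mZ_m\simeq\lim_{m\geq n}\,(T_n\sqcup_{T_m}Z_m)\simeq Z_n.\qedhere
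\]
\end{proof}

Now fix a sequence in $\Cosp(\C)$, that is, a glued diagram $X\colon\I(\N)\to\C$. Let $s\colon\I(\N)\to\N^\op$ send $(i,j)$ to $i$. The chain $\{(n,m)\}_{m\geq n}$ is cofinal in the poset $\{(i,j):i\geq n\}$. Hence the left Kan extension $T_\bullet:=s_!X$ exists, and
\[
T_n\simeq\colim_{m\geq n}X_{n,m}.
\]
We call $T_\bullet$ the \emph{tail} of $X$.

\begin{thm}\label{thm:tail}
The object $T:=\lim_nT_n$ is a colimit of $X$ in $\Cosp(\C)$.
\end{thm}
\begin{proof}
For $Y\in\C$, let $\Cocone(X,Y)$ be the space of cocones under $X$ with vertex $Y$. It is the space of glued diagrams on $\I(\N\cup\{\infty\})$ that extend $X$ and have value $Y$ at $(\infty,\infty)$. We first compute this space, and then exhibit a universal cocone.

\emph{Extensions of $X$.} The new elements $(n,\infty)$ form a copy of $\N^\op$. We have $(i,j)\leq(n,\infty)$ exactly when $i\geq n$, and $(\infty,\infty)$ is comparable to no element of $\I(\N)$. So $\I(\N\cup\{\infty\})$ is the union, along $\N^\op$, of the mapping cylinder of $s$ and the cone $(\N^\op)^\triangleleft$. An extension of $X$, not necessarily glued, therefore consists of a tower $Z_\bullet$, a map $X\to s^*Z_\bullet$, and a cone from $Y$ to $Z_\bullet$. By adjunction, this is the same as a pair of maps
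\begin{equation}\label{eq:data}
T_\bullet\to Z_\bullet,\qquad Y\to\lim Z_\bullet.
\end{equation}

\emph{The gluing condition.} The new squares \eqref{eq:glued} have $l=\infty$. If $k=\infty$ too, the horizontal maps are identities and there is no condition. If $k$ is finite, the square is the outer rectangle of
\[
\begin{tikzcd}
X_{j,k}\arrow{r}\arrow{d}&T_j\arrow{r}\arrow{d}&Z_j\arrow{d}\\
X_{i,k}\arrow{r}&T_i\arrow{r}&Z_i.
\end{tikzcd}
\]
The left square is a pushout, since it is the colimit over finite $l\geq k$ of the pushouts \eqref{eq:glued}. By the pasting law, the extension is glued if and only if $T_\bullet\to Z_\bullet$ is cocartesian. Lemma \ref{lem:descent} now shows that sending \eqref{eq:data} to the cospan $T\to\lim Z_\bullet\leftarrow Y$ is an equivalence
\[
\theta\colon\Cocone(X,Y)\xrightarrow{\ \simeq\ }\Map_{\Cosp(\C)}(T,Y).
\]

\emph{The universal cocone.} Let $\kappa\in\Cocone(X,T)$ be the cocone for which both maps \eqref{eq:data} are identities. We must show that composition with $\kappa$ is an equivalence
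\[
\kappa^*\colon\Map_{\Cosp(\C)}(T,Y)\to\Cocone(X,Y)
\]
for every $Y$. It suffices to show that $\theta\kappa^*\simeq\id$.

To compose $\kappa$ with a cospan $T\to Z\leftarrow Y$, one extends the two to a glued diagram on $\I(\N\cup\{\infty<\infty'\})$, which is a contractible choice, and then deletes $\infty$. Let $Z_n$ be the value of this diagram at $(n,\infty')$. Its values at $(n,\infty)$, $(\infty,\infty)$, $(\infty,\infty')$ and $(\infty',\infty')$ are $T_n$, $T$, $Z$ and $Y$. The inequalities
\[
(i,j)\leq(i,\infty)\leq(i,\infty'),\qquad(\infty',\infty')\leq(\infty,\infty')\leq(n,\infty')
\]
show that the pair \eqref{eq:data} of the composite cocone consists of the map $T_\bullet\to Z_\bullet$ in this diagram and the composite $Y\to Z\to\lim Z_\bullet$. The squares \eqref{eq:glued} for $n\leq\infty\leq\infty\leq\infty'$ say that $Z_\bullet\simeq T_\bullet\sqcup_TZ$. So $Z\to\lim Z_\bullet$ is the unit of Lemma \ref{lem:descent}, and is an equivalence under $T$ and $Y$. All these maps are obtained by restricting the one glued diagram, so they are natural in the cospan. This gives $\theta\kappa^*\simeq\id$.
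\end{proof}

\subsection{Pro-spaces}
Recall that $\Pro(\Spc)^\op$ is the full subcategory of $\Fun(\Spc,\Spc)$ on the accessible functors that preserve finite limits \cite[\S7.1.6]{HTT}. The inclusion $c\colon\Spc\to\Pro(\Spc)$ sends $A$ to $\Map(A,-)$. A tower of spaces $A_\bullet$ defines the pro-space $\{A_n\}=\lim_nc(A_n)$.

\begin{cor}\label{cor:pro}
The functor $c$ preserves pushouts, and $\Cosp(\Pro(\Spc))$ admits sequential colimits. If $X$ is a sequence in $\Cosp(\Spc)$ with tail $T_\bullet$, then the colimit of $\Cosp(c)\circ X$ is the pro-space $\{T_n\}$.
\end{cor}
\begin{proof}
The subcategory $\Pro(\Spc)^\op\subset\Fun(\Spc,\Spc)$ is closed under small limits and sequential colimits. These are computed pointwise, and in $\Spc$ sequential colimits commute with pullbacks. Passing to opposites, Theorem \ref{thm:tail} applies to $\Pro(\Spc)$. Since $A\mapsto\Map(A,-)$ turns colimits into limits, $c$ preserves colimits, and hence tails.
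\end{proof}

\section{Manifolds as presheaves on compact manifolds}
Manifolds are smooth, Hausdorff and second countable. Spaces of embeddings carry the weak $C^\infty$-topology, and no condition is imposed on boundaries. We use the isotopy extension theorem \cite{Cerf,Palais} in two forms. Let $K$ be a compact manifold and $V$ a manifold without boundary.
\begin{itemize}
\item A smooth family of embeddings $e_t\colon K\to V$, $t\in\Delta^k$, has the form $\varphi_te_0$, where $0$ is a vertex and $\varphi_t$ is a smooth, compactly supported family of diffeomorphisms of $V$ with $\varphi_0=\id$.
\item For a compact submanifold $K'\subset\interior(K)$, restriction $\Emb(K,V)\to\Emb(K',V)$ is a fibration.
\end{itemize}

\subsection{The exhaustion functor}
Both $\Mfld$ and $\Cpt$ are full subcategories of the $\infty$-category of all $d$-manifolds, possibly with boundary, and embeddings. Restricting representable presheaves gives a functor
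\[
W\longmapsto\Exh(W):=\Emb(-,W)\in\PSh(\Cpt)
\]
on this larger category. On $\Cpt$ it is the Yoneda embedding.

\begin{lem}\label{lem:exh}
Let $W_0\subset W_1\subset\cdots$ be codimension $0$ submanifolds of $W\in\Mfld$, possibly with boundary, whose interiors cover $W$. Then $\colim_i\Exh(W_i)\to\Exh(W)$ is an equivalence. In particular, $\Exh(W)\simeq\colim_iy(K_i)$ for every compact exhaustion $\{K_i\}$.
\end{lem}
\begin{proof}
Let $K$ be compact. A singular simplex of $\Emb(K,W)$ gives a map $\Delta^k\times K\to W$, whose image is compact and so lies in some $W_i$. Thus the singular complex of $\Emb(K,W)$ is the increasing union of those of the subspaces $\Emb(K,W_i)$. An increasing union of simplicial sets is a homotopy colimit.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
This subsection is not needed for Theorem \ref{thmA}.

\begin{thm}\label{thm:completion}
The functor $\Exh\colon\Mfld\to\PSh^\N(\Cpt)$ is an equivalence. In particular, $\Mfld$ admits sequential colimits. The inverse of $\Exh$ is the sequential colimit preserving extension $\interior_!$ of $\interior\colon\Cpt\to\Mfld$. Moreover, $\interior^*$ carries $\PSh^\N(\Mfld)$ into $\PSh^\N(\Cpt)$, and $\Exh\simeq\interior^*\circ y$.
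\end{thm}
\begin{proof}
Let $V,W\in\Mfld$ and let $\{K_i\}$ exhaust $V$. By Lemma \ref{lem:exh} and the Yoneda lemma, the map induced by $\Exh$ on mapping spaces is the restriction map
\[
\Emb(V,W)\to\operatorname*{holim}_i\Emb(K_i,W).
\]
This is a tower of fibrations with strict limit $\Emb(V,W)$, so the map is an equivalence (compare \cite[Proposition 1.4]{Weiss}). Hence $\Exh$ is fully faithful.

For compact $K$, a collar shows that $\interior(K)\subset K$ is an isotopy equivalence. Therefore $\Exh\circ\interior\simeq y$ and $\Exh\simeq\interior^*\circ y$. In particular, the essential image of $\Exh$ contains the representables. By full faithfulness, any sequence in this image comes from a sequence of open embeddings $W_0\hookrightarrow W_1\hookrightarrow\cdots$. Their union is a manifold $W$, and the sequence has colimit $\Exh(W)$ by Lemma \ref{lem:exh}. So the image is all of $\PSh^\N(\Cpt)$.

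The inverse of $\Exh$ preserves sequential colimits and extends $\interior$, so it is $\interior_!$. Finally, $\interior^*$ preserves colimits and sends representables into $\PSh^\N(\Cpt)$, so it sends all of $\PSh^\N(\Mfld)$ there.
\end{proof}

\section{Bordism-ends}\label{sec:bord}
\subsection{The bordism category}
A \emph{semi-Segal space} is a semi-simplicial space $A_\bullet$ satisfying the Segal condition. A \emph{quasi-unit} is a map $A_0\to A_1$ over $A_0\times A_0$ such that composing with it, on either side, is homotopic to the identity. Forgetting degeneracies identifies Segal spaces with the semi-Segal spaces that admit a quasi-unit, and maps of Segal spaces with the maps that preserve quasi-units up to homotopy \cite[Theorem 1.1]{Haugseng}. Such a map therefore induces a functor between the associated $\infty$-categories.

We recall the definition of $\Bord$ from \cite{KK} and \cite[\S2.1]{BSZ}, in the unoriented case without corners. An \emph{$n$-fold bordism} is a compact $d$-manifold $N$, cut along disjoint closed hypersurfaces $P_0,\dots,P_n$, the \emph{walls}, into consecutive bordisms $P_{i-1}\rightsquigarrow P_i$. For $n=0$ it is just a closed $(d-1)$-manifold. Write $N_{i,j}$ for the part from $P_i$ to $P_j$, so that $N_{i,i}=P_i$. Let $B_n$ be the classifying space of the topologically enriched groupoid of $n$-fold bordisms and diffeomorphisms preserving all $N_{i,j}$. Face maps forget a wall, discarding the adjacent piece if the wall is an outer one. Then $B_\bullet$ is a semi-Segal space with quasi-unit $P\mapsto P\times[0,1]$, and $\Bord$ is the associated $\infty$-category.

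\begin{lem}\label{lem:u}
There is a functor $u\colon\Bord\to\Cosp(\Spc)$ that sends a bordism $N\colon P\rightsquigarrow Q$ to the cospan $P\to N\leftarrow Q$.
\end{lem}
\begin{proof}
Send an $n$-fold bordism to the diagram $(i,j)\mapsto N_{i,j}$. Its squares \eqref{eq:glued} are pushouts along cofibrations, so it is glued in $\Spc$. Diffeomorphisms act continuously on this diagram, and forgetting a wall restricts it. We get a map of semi-Segal spaces. It preserves quasi-units, because the projection $P\times[0,1]\to P$ identifies the cospan of the cylinder with the identity cospan, naturally in $P$.
\end{proof}

\subsection{The boundary functor}
\begin{lem}\label{lem:boundary}
There is a functor $\partial\colon\Cpt\to\Bord$ that sends $K$ to $\partial K$, and an embedding $e\colon K\to\interior(L)$ to the bordism $L\setminus\interior(e(K))\colon\partial K\rightsquigarrow\partial L$.
\end{lem}
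\begin{proof}
We choose convenient models of the source and the target. Let $M_n$ be the simplicial set whose $k$-simplices are the smooth $\Delta^k$-families of strings of embeddings
\[
K_0\hookrightarrow K_1\hookrightarrow\dots\hookrightarrow K_n
\]
between fixed compact $d$-manifolds, each landing in the interior of the next. By collars and smooth approximation, $M_\bullet$ is levelwise equivalent to the nerve of the topological category of compact manifolds and embeddings. So it is a semi-Segal space presenting $\Cpt$. A quasi-unit is given by the embeddings $K\to\interior(K)$ that push $K$ inwards along a collar.

Let $B_{n,k}$ be the groupoid of trivializable smooth bundles of $n$-fold bordisms over $\Delta^k$. It is equivalent to its full subgroupoid of product bundles, whose morphisms are the smooth $k$-simplices of diffeomorphisms. Hence the realization of $[k]\mapsto B_{n,k}$ is $B_n$, compatibly with the face maps in $n$.

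Given a $k$-simplex of $M_n$, identify each $K_i$ with its image in $K_n$, and form the family $K_n\setminus\interior(K_0)$ with walls $\partial K_0,\dots,\partial K_n$. Apply isotopy extension to the family of embeddings $\partial K_0\sqcup\dots\sqcup\partial K_{n-1}\to\interior(K_n)$. The resulting diffeomorphisms follow the walls, and so by continuity the regions between them. They trivialize the family, which is thus an object of $B_{n,k}$.

This construction commutes with pullback in $\Delta^k$. For an injection $\alpha\colon[m]\to[n]$, the embedding $K_{\alpha(m)}\to K_n$ identifies the family of the substring indexed by $\alpha$ with the $\alpha$-face of the family of the whole string. These isomorphisms are compatible with composition of injections, since composition of embeddings is associative. The $B_{n,k}$ are ordinary groupoids, so no higher coherence is required. Realizing in $k$ gives a map $M_\bullet\to B_\bullet$.

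Since $M_0$ is discrete, preservation of quasi-units can be checked for one $K$ at a time. The quasi-unit of $K$ is sent to a collar, which is the cylinder on $\partial K$.
\end{proof}

\begin{dfn}\label{dfn:bord}
The \emph{bordism-end} is the composite
\[
\bordEnd\colon\Mfld\xrightarrow{\ \Exh\ }\PSh(\Cpt)\xrightarrow{\ \partial_!\ }\PSh(\Bord).
\]
\end{dfn}

By Lemmas \ref{lem:exh} and \ref{lem:boundary}, every compact exhaustion $\{K_i\}$ of $W$ gives an equivalence
\begin{equation}\label{eq:bord}
\bordEnd(W)\simeq\partial_!\colim_iy(K_i)\simeq\colim_iy(\partial K_i),
\end{equation}
with transition maps the bordisms $K_{i+1}\setminus\interior(K_i)$. In particular, $\bordEnd$ takes values in the full subcategory $\PSh^\N(\Bord)$.

\section{The pro-space of ends}\label{sec:pro}
By Corollary \ref{cor:pro}, the universal property of \S\ref{sec:free} applies to functors with target $\Cosp(\Pro(\Spc))$.

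\begin{dfn}
Let $\tau\colon\PSh^\N(\Bord)\to\Cosp(\Pro(\Spc))$ be the sequential colimit preserving extension of
\[
\Bord\xrightarrow{\ u\ }\Cosp(\Spc)\xrightarrow{\ \Cosp(c)\ }\Cosp(\Pro(\Spc)),
\]
and put $\proEnd:=\tau\circ\bordEnd$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thmA}]
The triangle commutes by definition, and \eqref{eq:bord} computes $\bordEnd(W)$. It remains to compute $\proEnd(W)$. Since $\tau$ preserves sequential colimits, \eqref{eq:bord} and Corollary \ref{cor:pro} give $\proEnd(W)\simeq\{T_n\}$, where $T_\bullet$ is the tail of the sequence $u(\partial K_\bullet)$ in $\Cosp(\Spc)$.

This sequence is the glued diagram $X_{i,j}=K_j\setminus\interior(K_i)$, as the two have the same consecutive cospans. The inclusions $X_{i,j}\subset W\setminus\interior(K_i)$ are natural in $(i,j)$, so they induce a map of towers
\[
T_n\simeq\colim_{m\geq n}\bigl(K_m\setminus\interior(K_n)\bigr)\longrightarrow W\setminus\interior(K_n).
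\]
It is an equivalence in each degree, because every compact subset of the target lies in some $K_m$. Finally, $W\setminus K_n$ is the interior of the manifold $W\setminus\interior(K_n)$, so the inclusion of the one tower in the other is also an equivalence in each degree. Hence $\proEnd(W)\simeq\{W\setminus K_n\}$.
\end{proof}

\begin{rem}\label{rem:unique}
By Theorem \ref{thm:completion}, both $\bordEnd$ and $\proEnd$ preserve sequential colimits. They are therefore the unique such extensions, along $\interior\colon\Cpt\to\Mfld$, of $y\circ\partial$ and $\Cosp(c)\circ u\circ\partial$ respectively.
\end{rem}

\end{document}
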